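\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bff}{\mathbf{f}}

\begin{document}

\title{The algebraisation of higher Deligne--Lusztig representations for arbitrary Borel subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

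\begin{abstract}
We study the higher Deligne--Lusztig representations of a reductive group at level $r$, for an arbitrary maximal torus, Borel subgroup and residue field. Let $a$ measure how far the character $\theta$ is from being regular, and let $h$ be the Coxeter number, taken to be at least $4$. If $r\geq(h-1)a$, we show that the $\theta$-part of the cohomology lies in one explicit degree and is induced from an explicit solvable subgroup. In particular, we determine its dimension and its dependence on the Borel subgroup. By restricting to the finite Lie algebra we show that the bound $(h-1)a$ is optimal in type $A$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\cO$ be the ring of integers of a non-archimedean local field, with uniformiser $\pi$ and residue field $\mathbb{F}_q$ of characteristic $p$. Let $\mathbb{G}$ be a reductive group scheme over $\cO_r=\cO/\pi^r$, where $r\geq2$. Lusztig \cite{Lus04} and Stasinski \cite{Sta09} attach a virtual representation $R_{T,U}^{\theta}$ of $G^F=\mathbb{G}(\cO_r)$ to a maximal torus $T$, a Borel subgroup $TU$ and a character $\theta$ of $T^F$. It is defined by the cohomology of a variety $S_{T,U}$, and Lusztig asked how it compares with the induced representations of G\'erardin \cite{Ger75}. Chen and Stasinski answered this in \cite{CS17} for $r=2l$: if $\theta$ is regular, is in general position and satisfies a stabiliser condition, then
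\begin{equation}\label{eq:CS}
R_{T,U}^{\theta}\cong\Ind_{(TG^l)^F}^{G^F}\widetilde{\theta}.
\end{equation}
They treated odd levels in \cite{CS23}.

\vspace{2mm} Later work on non-regular characters has concentrated on elliptic tori. For $T$ elliptic and $\theta$ admitting a Howe factorisation, a formula for the virtual representation is given by Nie \cite{Nie} and Liu--Nie \cite{LN}, based on the scalar product formula of Chan \cite{Chan}. The individual cohomology groups have been studied when the Borel subgroup is moreover \emph{convex}: by Ivanov--Nie \cite{IN}, by Takaya \cite{Tak} for generic characters, and by Liu--Nie--Yu \cite{LNY} without any condition on $p$. For a non-elliptic torus one can reduce to a Levi subgroup if $\bigcap_iF^iU$ is the unipotent radical of a parabolic subgroup (see \cite[Lemma~3.4]{Chan}). For a general $U$ this is not the case. To our knowledge, even the dimension of $R_{T,U}^\theta$ has not been determined for a general pair $(T,U)$ and a non-regular $\theta$.

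\vspace{2mm} In this paper $T$, $U$, $p$ and $q$ are arbitrary. Let $\Phi\supset\Phi^+$ be the roots of $T$ and those of $U$. For $\beta\in\Phi$ let $n_\beta\leq r$ be the conductor of $\theta$ along the coroot $\beta^\vee$ (Definition~\ref{def:cond}), and call
\[
a=\max_{\beta\in\Phi}\,(r-n_\beta)
\]
the \emph{defect} of $\theta$. The regular characters are those with $a=0$. Let $h$ be the maximum of $4$ and the Coxeter numbers of the irreducible components of $\Phi$. Our only hypothesis is
\begin{equation}\label{H}\tag{H}
r\geq(h-1)a.
\end{equation}

\vspace{2mm} Put $V_U=\bigcap_iF^i\Phi^+$. From $V_U$ and the conductors we construct a solvable subgroup $K$ of $G$ and an irreducible representation $\kappa$ of $K^F$. Our main result (Theorem~\ref{thm:main}) says that, under \eqref{H},
\[
H_c^i(S_{T,U})_\theta\cong
\begin{cases}
\Ind_{K^F}^{G^F}\kappa&\text{if } i=s:=2r|\Phi^+|-\sum_{\alpha\in\Phi^+\setminus F\Phi^+}n_\alpha,\\
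0&\text{otherwise.}
\end{cases}
\]
Consequently
\begin{equation}\label{eq:dim}
(-1)^s\dim R_{T,U}^{\theta}=\frac{|G_1^F|_{p'}}{|T_1^F|}\prod_{\alpha\in V_U}q^{r-1}\prod_{\alpha\in\Phi^+\setminus V_U}q^{n_\alpha-1}.
\end{equation}
The case $a=0$, $r=2l$ gives \eqref{eq:CS} for every regular $\theta$, in a single degree. The proportion of regular characters is less than $1$ and independent of $r$. By contrast, for odd $p$ the proportion satisfying \eqref{H} tends to $1$ as $r\to\infty$ (Remark~\ref{rem:density}).

\vspace{2mm} It is natural to ask whether \eqref{H} can be dropped. It cannot, and the constant $h-1$ is the right one. For every $n\geq4$ and all $r,a$ with $a+2\leq r<(n-1)a$, we give a group of Coxeter number $n$ and a character of defect $a$ for which the theorem fails (Theorem~\ref{thm:sharp}). In particular, at each level $r\geq3$ it fails in some group for a character of defect $1$. These examples are of type $A$ and have non-elliptic tori. We do not know the best bound in the other types or for elliptic tori, and we give no formula outside the range \eqref{H}.

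\vspace{2mm} The proof uses no inner product formula for $R_{T,U}^\theta$. We deform $U$ into an $F$-stable subgroup, up to a Heisenberg factor, one root at a time and through subgroups defined by concave functions. The bound \eqref{H} guarantees that there are enough such functions. Several ingredients have older sources. Subgroups defined by the conductors $n_\beta$ go back to Roche \cite{Roche}. The elementary step is a geometric form of root exchange \cite{GRS}, and we prove it by the homotopy argument of \cite{Lus04,CS17}. The bookkeeping is modelled on the products of idempotents in \cite{HL,Dat,CMO}. Heisenberg representations have been realised cohomologically in \cite{CS23,Nie,Tak}, and our normalisation of $\kappa$ is of the kind used in \cite{Ger77,Tak}.

\section{Higher Deligne--Lusztig theory}

Let $k=\overline{\mathbb{F}}_q$ and $\cR=\cO^{\mathrm{ur}}/\pi^r$. The Greenberg functor makes $G=\mathbb{G}(\cR)$ a connected algebraic group over $k$, with a Frobenius map $F$. We write $L(y)=y^{-1}F(y)$. Reduction modulo $\pi^i$ has image $G_i$ and kernel $G^i$, with $G^0=G$, and similarly for subgroups.

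We replace all varieties by their perfections, which does not affect \'etale cohomology. The terms ``smooth'' and ``affine space'' are meant up to perfection. Then $F$ is an automorphism. Teichm\"uller expansions identify $\cR$ with $\mathbb{A}^r$, so division by $\pi^j$ can be performed by a morphism $\pi^j\cR\to\cR$.

\vspace{2mm} Let $T\subseteq G$ be $F$-stable and come from a maximal torus of $\mathbb{G}_{\cR}$. Then $T=T_1\times T^1$, where $T_1$ is a torus. Let $U$ come from the unipotent radical of a Borel subgroup containing this maximal torus. The rule $F(U_\beta)=U_{F\beta}$ defines an automorphism $F$ of the root system $\Phi$. We choose parametrisations $u_\beta\colon\cR\to U_\beta$ such that
\begin{equation}\label{eq:sl2}
u_\beta(b)u_{-\beta}(c)=\beta^\vee(\lambda)\,u_{-\beta}(\lambda c)\,u_\beta(b/\lambda)\qquad\text{whenever }\lambda=1+bc\in\cR^\times.
\end{equation}
The group $G^F\times T^F$ acts on $S_{T,U}=L^{-1}(FU)$ by left and right multiplication. Cohomology has coefficients in $\overline{\mathbb{Q}}_\ell$, where $\ell\neq p$, and a subscript $\theta$ denotes the $\theta$-isotypic part. By definition
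\[
R_{T,U}^\theta=\sum_i(-1)^iH_c^i(S_{T,U})_\theta.
\]

Fix $d\geq1$ such that $F^d$ acts trivially on $\Phi$, and put $\Nm(t)=tF(t)\cdots F^{d-1}(t)$ for $t\in T$.

\begin{defi}\label{def:cond}
The \emph{conductor} $n_\beta$ is the least $n\geq1$ such that $\theta\circ\Nm\circ\beta^\vee$ is trivial on $(1+\pi^n\cR)^{F^d}$.
\end{defi}

We have $n_\beta=n_{-\beta}=n_{F\beta}$. The condition $a=0$ is the regularity condition of \cite{CS17}, where $\mathcal{T}^\beta$ is understood as $\beta^\vee(1+\pi^{r-1}\cR)$.

\vspace{2mm} \emph{Until the end of Section~\ref{sec:main} we assume \eqref{H}.} Since $h\geq4$ and $r\geq2$, this gives
\begin{equation}\label{eq:basic}
r\geq2a+1,\qquad n_\beta\geq r-a\geq\max(2,\,2a,\,r/2).
\end{equation}
Let $E\subseteq T^1$ be generated by the groups $\beta^\vee(1+\pi^{n_\beta}\cR)$. It is connected and $F$-stable.

\begin{lemm}\label{lem:E}
The character $\theta$ is trivial on $E^F$.
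\end{lemm}
\begin{proof}
Put $m=\lceil r/2\rceil$. The group $T^m$ is naturally the $\cR$-module $X_*(T)\otimes\pi^m\cR$. As $n_\beta\geq m$, the group $E$ is the image of the $\cR$-linear map $\bigoplus_\beta\pi^{n_\beta}\cR\to T^m$ given by the coroots. The kernel is an $\cR$-submodule, hence connected. By Lang's theorem $E^{F^d}$ is therefore generated by the groups $\beta^\vee((1+\pi^{n_\beta}\cR)^{F^d})$. Finally, $\Nm\colon E^{F^d}\to E^F$ is surjective because $E$ is connected.
\end{proof}

We shall twice need the following vanishing criterion. For a fixed root $\beta$ and $z\in\cR$, put
\begin{equation}\label{eq:tz}
t_z=\Nm\beta^\vee(1+\pi^{n_\beta-1}z),\qquad \sigma_z=\frac{F^d(z)-z}{1+\pi^{n_\beta-1}z}.
\end{equation}
Then $L(t_z)=\beta^\vee(1+\pi^{n_\beta-1}\sigma_z)$.

\begin{lemm}\label{lem:homotopy}
Let $(T^1)^F$ act on a variety $Y$. Suppose there is an algebraic family $(h_z)_{z\in\cR}$ of automorphisms of $Y$ such that $h_z$ is the action of $t_z$ whenever $F^d(z)=z$. Then $H_c^i(Y)_\theta=0$ for all $i$.
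\end{lemm}
\begin{proof}
Automorphisms in a family with connected base all induce the same map on $H_c^i(Y)$; see the proof of \cite[6.4]{DL}. So $t_z$ acts trivially for every $z\in\cR^{F^d}$. By the minimality of $n_\beta\geq2$, one of these elements has $\theta(t_z)\neq1$.
\end{proof}

Call $f\colon\Phi\to\{0,\dots,r\}$ \emph{concave} if $f(\beta)+f(-\beta)\geq1$ for all $\beta$, and
\[
f(\beta+\gamma)\leq f(\beta)+f(\gamma)\qquad\text{whenever }\beta,\gamma,\beta+\gamma\in\Phi.
\]
We use the following facts from \cite[6.4.9, 6.4.48]{BT}. If $f$ is concave, then $T\prod_\beta U_\beta^{f(\beta)}$ is a connected solvable subgroup of $G$. If moreover $f(\beta)+f(-\beta)\geq n_\beta$ for all $\beta$, then
\[
N_f=E\prod_{\beta\in\Phi}U_\beta^{f(\beta)}
\]
is a connected unipotent subgroup normalised by $T$. In both cases the product map is an isomorphism of varieties, for any order of the factors. We define $Ff$ by $(Ff)(F\beta)=f(\beta)$, so that $N_{Ff}=F(N_f)$.

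\begin{defi}
A concave function $f$ is \emph{polarised} if, for each $\beta$, either $f(\beta)+f(-\beta)=n_\beta$ or $\{f(\beta),f(-\beta)\}=\{0,r\}$.
\end{defi}

For example, a positive system $\Psi$ gives the polarised function $f_\Psi$ which is $0$ on $\Psi$ and $r$ on $-\Psi$.

\section{The algebraic construction}

Call $V\subseteq\Phi$ \emph{convex} if it is an intersection of one or more positive systems. (This is unrelated to the convexity of Borel subgroups in \cite{IN}.) A convex set contains every root in the cone that it spans. Put $V^\circ=\Phi\setminus(V\cup-V)$. Let $X$ be the dual space of $\mathbb{R}\Phi$, and consider the open convex set
\[
\cA(V)=\Bigl\{x\in X\ \Big|\ \beta(x)>a\text{ for }\beta\in V,\quad|\beta(x)|<\tfrac{r-a+1}{2}\text{ for }\beta\in V^\circ\Bigr\}.
\]
We first show that this set is non-empty. This is where the Coxeter number enters.

A \emph{positive circuit} is a family of roots $\gamma_0,\dots,\gamma_m$ whose linear relations are the multiples of a single relation $\sum c_i\gamma_i=0$, with coprime positive integers $c_i$. Circuits in root systems are classified in \cite{LR}, but we need only a bound.

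\begin{lemm}\label{lem:circuit}
Every positive circuit has $\sum c_i\leq h$.
\end{lemm}
\begin{proof}
This is clear for $m=1$, so assume that no two of the $\gamma_i$ are proportional. If $(\gamma_i,\gamma_j)>0$ for some $i\neq j$, replace $\gamma_i$ by the root $\gamma_i-\gamma_j$. This gives a positive circuit in which $c_j$ has become $c_i+c_j$. There are only finitely many circuits, so we may assume that $(\gamma_i,\gamma_j)\leq0$ for all $i\neq j$.

The Cartan integers of the $\gamma_i$ now form an indecomposable generalised Cartan matrix with null vector $(c_i)$. It is therefore of affine type, and by \cite[Ch.~4, Tables Aff 1--3]{Kac} some $c_i$ equals $1$, say $c_0$. The linearly independent roots $\gamma_1,\dots,\gamma_m$ lie in a positive system. There the root $-\gamma_0$ has height at least $c_1+\dots+c_m$ and at most $h-1$.
\end{proof}

\begin{lemm}\label{lem:nonempty}
If $V$ is convex, then $\cA(V)\neq\emptyset$. If $\alpha\in V$ and $V'=V\setminus\{\alpha\}$ is also convex, then $\cA(V)\cap\cA(V')\neq\emptyset$.
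\end{lemm}
\begin{proof}
For the first assertion put $V'=V$. Let $M=(h-2)/2\geq1$ and $\Gamma=\Phi\setminus(V\cup-V')$. It suffices to find $\mu\in X$ with
\[
\gamma(\mu)\geq1\quad(\gamma\in V),\qquad\gamma(\mu)\geq-M\quad(\gamma\in\Gamma).
\]
Indeed, we then have $|\gamma(\mu)|\leq M$ on $(V')^\circ$, and \eqref{H} says that $aM\leq(r-a)/2$. So $x=(a+\varepsilon)\mu$ is as required for small $\varepsilon>0$.

Suppose that there is no such $\mu$. By Farkas' lemma there is a relation $\sum_{\gamma\in V\cup\Gamma}c_\gamma\gamma=0$ with $c_\gamma\geq0$ and $c>Mc'$, where $c=\sum_Vc_\gamma$ and $c'=\sum_\Gamma c_\gamma$. The cone of non-negative relations is spanned by positive circuits, so we may assume that the relation is one. Then $c+c'\leq h$ by Lemma~\ref{lem:circuit}.

We have $c'\neq0$, because $V$ lies in a positive system. If $c'\geq2$, then $c\leq h-2\leq Mc'$, a contradiction. So $c'=1$, and the negative of some $\gamma\in\Gamma$ is in the cone of $V$, hence in $V$. This forces $V'\neq V$ and $\gamma=-\alpha$, so that $\alpha=\sum_Vc_\beta\beta$. As $\alpha$ is not in the cone of $V'$, we have $c_\alpha\geq1$. It follows that $c=1\leq Mc'$, again a contradiction.
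\end{proof}

For $x\in\cA(V)$ put
\[
\varphi_x(\beta)=\frac{n_\beta-1}{2}-\beta(x),\qquad
f_{V,x}(\beta)=\begin{cases}0&\beta\in V,\\ \lceil\varphi_x(\beta)\rceil&\beta\in V^\circ,\\ r&\beta\in-V.\end{cases}
\]

\begin{lemm}\label{lem:concave}
The function $f_{V,x}$ is concave, and $0\leq f_{V,x}(\beta)\leq n_\beta$ for $\beta\in V^\circ$. It is polarised if $\varphi_x$ takes no integer value on $V^\circ$.
\end{lemm}
\begin{proof}
On $V^\circ$ we have $\varphi_x>-1$ and $\varphi_x(\beta)+\varphi_x(-\beta)=n_\beta-1\geq1$. This proves everything except the inequality for roots $\beta,\gamma,\beta+\gamma$. That inequality is trivial if $\beta$ or $\gamma$ is in $-V$, or if $\beta+\gamma\in V$. Since $V$ is closed under addition, three cases remain, up to symmetry.

If $\beta\in V$ and $\gamma,\beta+\gamma\in V^\circ$, then $\varphi_x(\beta+\gamma)-\varphi_x(\gamma)\leq a/2-\beta(x)<0$.

If $\beta,\gamma\in V^\circ$ and $\beta+\gamma\in-V$, then $\varphi_x(\beta)+\varphi_x(\gamma)\geq r-a-1-(\beta+\gamma)(x)>r-1$.

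If all three roots are in $V^\circ$, then $\varphi_x(\beta)+\varphi_x(\gamma)-\varphi_x(\beta+\gamma)\geq(r-2a-1)/2\geq0$.

In each case the inequality follows on taking ceilings.
\end{proof}

The functions $f_{V,x}$ for which $\varphi_x$ takes no integer value on $V^\circ$ are said to be \emph{of type $V$}. They exist by Lemma~\ref{lem:nonempty}. The only one of type $\Psi$, for a positive system $\Psi$, is $f_\Psi$.

\vspace{2mm} Now let $V$ be convex and $F$-stable. Averaging over $F$ shows that $\cA(V)$ meets $X^F$. Let $\Phi_0$ be the set of roots vanishing on $X^F$, so that $\Phi_0\subseteq V^\circ$. Choose $x\in\cA(V)\cap X^F$ such that $\varphi_x$ takes no integer value on $V^\circ\setminus\Phi_0$. This excludes only finitely many hyperplanes of $X^F$.

\begin{defi}\label{def:K}
With these choices, put $f=f_{V,x}$ and
\[
K=T\prod_{\beta\in\Phi}U_\beta^{f(\beta)},\qquad\Sigma=\{\beta\in\Phi_0\mid n_\beta\text{ is odd}\}.
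\]
\end{defi}

Both $K$ and $\Sigma$ are $F$-stable. If $T$ is elliptic, then $X^F=0$ and $V=\emptyset$, so $f(\beta)=\lfloor n_\beta/2\rfloor$.

Let $x'\in X$ be small and lie on no root hyperplane, and put $\Lambda=\{\beta\in\Sigma\mid\beta(x')>0\}$. Then
\begin{equation}\label{eq:g0}
g_0:=f_{V,x+x'}=f+\mathbf{1}_{-\Lambda}
\end{equation}
is of type $V$. The function $f^+=f+\mathbf{1}_\Sigma=\max(f_{V,x+x'},f_{V,x-x'})$ is concave, and $N^+:=N_{f^+}$ is $F$-stable.

\begin{lemm}\label{lem:heis}
The group $N^+$ is normal in $K$, and $K/N^+=T_1\ltimes\cH$. Here $\cH$ is a central extension of
\[
\cW=\bigoplus_{\beta\in\Sigma}\cW_\beta,\qquad\cW_\beta=U_\beta^{f(\beta)}/U_\beta^{f(\beta)+1}\cong k,
\]
by $C=T^1/E$. The subgroups $\cW_\beta$ and $\cW_\gamma$ of $\cH$ commute for $\gamma\neq-\beta$, and in coordinates
\begin{equation}\label{eq:comm}
[w,w']=\beta^\vee(1+\pi^{n_\beta-1}ww')\qquad(w\in\cW_\beta,\ w'\in\cW_{-\beta}).
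\end{equation}
The group $\cH^F$ has a unique irreducible representation $\rho_\theta$ on which $C^F$ acts by $\theta$. Its dimension is $q^{|\Sigma|/2}$.
\end{lemm}
\begin{proof}
Let $\beta\in\Sigma$ and $\gamma\neq\pm\beta$, and let $\delta=i\beta+j\gamma$ be a root with $i,j\geq1$. We claim that $f^+(\delta)\leq if(\beta)+jf(\gamma)$. For $\delta\notin\Sigma$ this follows from concavity. If $\delta\in\Sigma$, then $\gamma\in\Phi_0$. As $n_\beta$ is odd, \eqref{eq:basic} gives $n_\beta\geq a+2$. Hence
\[
f(\beta)+f(\gamma)\geq(n_\beta+n_\gamma-2)/2\geq r/2>f(\delta),
\]
which proves the claim. By Chevalley's commutator formula, $[U_\beta^{f(\beta)},U_\gamma^{f(\gamma)}]\subseteq N^+$. Also $[T^1,U_\beta^{f(\beta)}]\subseteq N^+$. Together with \eqref{eq:sl2} and $f(\pm\beta)=(n_\beta-1)/2\geq1$, this gives the assertions on the structure of $K$.

By Lemma~\ref{lem:E} and Lang's theorem, $\theta$ defines a character of $C^F$, and $\cH^F/C^F=\cW^F$ has order $q^{|\Sigma|}$. Let $w'\in\cW^F$ have non-zero component in $\cW_{-\beta}$. For $w\in\cW_\beta^{F^d}$ we have
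\[
\Bigl[\,\sum_{i=0}^{d-1}F^i(w),\,w'\Bigr]=\Nm[w,w'].
\]
By \eqref{eq:comm} and the definition of $n_\beta$, the character $\theta$ is non-trivial on one of these elements. So the commutator pairing on $\cW^F$ defined by $\theta$ is non-degenerate, which gives the last two assertions.
\end{proof}

For $t\in T_1^F$ let $\Sigma_t=\{\beta\in\Sigma\mid\beta(t)=1\}$, and let $o(t)$ be the number of $F$-orbits in $\Sigma_t$.

\begin{defi}\label{def:kappa}
Let $\kappa$ be the extension of $\rho_\theta$ to $T_1^F\ltimes\cH^F$ such that
\[
\Tr(t,\kappa)=(-1)^{o(1)+o(t)}q^{|\Sigma_t|/2}\,\theta(t)\qquad(t\in T_1^F).
\]
We inflate it to $K^F$.
\end{defi}

Two extensions of $\rho_\theta$ differ by a character of $T_1^F$, and these traces are non-zero, so $\kappa$ is unique. Its existence is part of the next result. If $\Sigma=\emptyset$, then $\kappa$ is just the inflation of $\theta$ along $K\to T/E$.

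\begin{prop}\label{prop:realise}
The module $H_c^i(L^{-1}(N_{g_0}))_\theta$ is $\Ind_{K^F}^{G^F}\kappa$ for $i=2\dim N_{g_0}-|\Lambda\setminus F\Lambda|$, and is zero for all other $i$.
\end{prop}
\begin{proof}
Let $A=\prod_{\beta\in\Lambda}\cW_\beta=N_{g_0}/N^+$, a commutative subgroup of $\cH$. Put $Z=\{y\in\cH\mid L(y)\in A\}$. By Lang's theorem, $L^{-1}(N_{g_0})=G^F\times^{K^F}(L^{-1}(N_{g_0})\cap K)$. The quotient of $L^{-1}(N_{g_0})\cap K$ by $N^+$ is $\coprod_{t\in T_1^F}Zt$. Hence
\[
H_c^{i+2\dim N^+}(L^{-1}(N_{g_0}))_\theta\cong\Ind_{K^F}^{G^F}H_c^i(Z)_\theta.
\]
On the right the isotypic part is taken for $C^F$, the group $\cH^F$ acts by left multiplication, and $t\in T_1^F$ acts by $\theta(t)$ times conjugation. We must show that $H_c^\bullet(Z)_\theta$ is $\kappa$, placed in degree $m=|\Lambda|+|\Lambda\cap F\Lambda|$.

\vspace{2mm} Write $H_c^\bullet(Z)_\theta=\rho_\theta\otimes M$ and $H_c^\bullet(Z)_{\theta^{-1}}=\rho_\theta^*\otimes M'$, with graded vector spaces $M$ and $M'$. The map $(y_1,y_2)\mapsto(y_1^{-1}y_2,L(y_1),L(y_2))$ identifies $\cH^F\backslash(Z\times Z)$ with
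\[
\Omega=\{(y,u,u')\in\cH\times A\times A\mid uF(y)=yu'\}.
\]
By the K\"unneth formula $M'\otimes M=H_c^\bullet(\Omega)_\theta$, where $C^F$ acts by multiplying $y$.

Order $\Lambda$, and partition the locus $y\notin CA$ according to the first $\beta\in\Lambda$ such that $y$ has non-zero component in $\cW_{-\beta}$. Consider one such piece, and let $t_z$ be as in \eqref{eq:tz}. By \eqref{eq:comm} there is $w\in\cW_\beta$ with $wy=L(t_z)^{-1}yw$. It can be chosen algebraically in $(z,y)$, and trivial when $\sigma_z=0$. Then
\[
(y,u,u')\longmapsto(yt_z,\,wu,\,wu')
\]
is a family of automorphisms of the piece as in Lemma~\ref{lem:homotopy}. So the piece contributes nothing.

On the remaining locus write $y=cu_0$ with $c\in C$ and $u_0\in A$. The equation can be solved for $u'$ if and only if $c\in C^F$ and $F(u_0)\in A$. So this locus is $C^F\times(A\cap F^{-1}A)\times A\cong C^F\times\mathbb{A}^m$. Thus $M'\otimes M$ is one-dimensional, of degree $2m$.

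The quotient $Z/(A\cap F^{-1}A)$ is smooth of dimension $|\Lambda|-|\Lambda\cap F\Lambda|$. It is affine, being closed in a homogeneous space of a unipotent group. By Artin's vanishing theorem $H_c^i(Z)=0$ for $i<m$. Hence $M$ is one-dimensional, of degree $m$.

\vspace{2mm} It remains to compute traces. We have $m\equiv|\Lambda\setminus F\Lambda|\pmod 2$. Give a root of $\Sigma$ the sign $+$ or $-$ according as it lies in $\Lambda$ or $-\Lambda$. A pair of $F$-orbits $O\neq-O$ contributes to $|\Lambda\setminus F\Lambda|$ the number of sign changes around $O$, which is even. An orbit $O=-O$ contributes the number of sign changes on the way from a root to its negative, which is odd. So $m\equiv o(1)\pmod2$.

Conjugation by $t\in T_1^F$ has order prime to $p$ and commutes with the $p$-group $C^F$. By \cite[Theorem~3.2]{DL}, its alternating trace on $H_c^\bullet(Z)_\theta$ is the Euler characteristic of $H_c^\bullet(Z^t)_\theta$. Now $Z^t$ is the variety $Z$ formed with $\Sigma_t$ in place of $\Sigma$. By the argument just given, this Euler characteristic is $(-1)^{o(t)}q^{|\Sigma_t|/2}$, as required.
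\end{proof}

\section{The main result}\label{sec:main}

Recall that $V_U=\bigcap_iF^i\Phi^+$. It is convex and $F$-stable.

\begin{thm}\label{thm:main}
Suppose that $r\geq(h-1)a$. Let $V$ be any $F$-stable convex set with
\[
\{\beta\in V_U\mid n_\beta<r\}\subseteq V\subseteq V_U,
\]
for instance $V=V_U$. Let $K$ and $\kappa$ be as in Definitions~\ref{def:K} and~\ref{def:kappa}, and put
\[
s=2r|\Phi^+|-\sum_{\alpha\in\Phi^+\setminus F\Phi^+}n_\alpha.
\]
Then $H_c^i(S_{T,U})_\theta=0$ for $i\neq s$, and
\[
H_c^s(S_{T,U})_\theta\cong\Ind_{K^F}^{G^F}\kappa.
\]
\end{thm}

We prove this by connecting $S_{T,U}$ with $L^{-1}(N_{g_0})$ through a larger class of varieties. A \emph{word} is a non-empty sequence $\bff=(f_1,\dots,f_m)$ of polarised functions. Put
\[
Y(\bff)=\{(y,u_1,\dots,u_m)\in G\times N_{f_1}\times\dots\times N_{f_m}\mid L(y)=u_1\cdots u_m\}.
\]
The group $G^F$ acts by left multiplication on $y$, and $t\in T^F$ acts by $(y,u_i)\mapsto(yt,u_i^t)$, where $u^t=t^{-1}ut$.

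To keep track of degrees, write $\hat f(\beta)=\min(f(\beta),n_\beta)$ for $f$ polarised. Then $\hat f(\beta)+\hat f(-\beta)=n_\beta$. Put
\[
\delta(f,g)=\sum_{\beta\in\Phi^+}|\hat f(\beta)-\hat g(\beta)|,\qquad
D(\bff)=\sum_{i=1}^m\bigl(2\dim N_{f_i}-\delta(f_i,f_{i+1})\bigr),
\]
where $f_{m+1}=Ff_1$. Let $[\bff]$ be the isomorphism class of the graded $G^F$-module whose term of degree $j$ is $H_c^{D(\bff)+j}(Y(\bff))_\theta$.

\begin{defi}
Let $f$ and $f'$ be polarised and agree outside $\{\pm\beta\}$.
\begin{itemize}
\item[(1)] They differ by an \emph{exchange} if their values at $(\beta,-\beta)$ are $(j,n_\beta-j)$ and $(j+1,n_\beta-j-1)$, in some order.
\item[(2)] They differ by a \emph{truncation at $\beta$} if these values are $(0,r)$ and $(0,n_\beta)$, in some order.
\end{itemize}
\end{defi}

\begin{lemm}\label{lem:moves}
We have $[f_1,\dots,f_m]=[f_2,\dots,f_m,Ff_1]$. Moreover, $[\bff]$ is unchanged by the following replacements of consecutive letters:
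\begin{itemize}
\item[(M0)] $(f,f)$ by $(f)$;
\item[(M1)] $(f,g,f')$ by $(f,f')$, if $g\geq\min(f,f')$;
\item[(M2)] $(f,g,f)$ by $(f)$, if $f$ and $g$ differ by an exchange.
\end{itemize}
\end{lemm}
\begin{proof}
The first assertion comes from the equivariant isomorphism
\[
(y,u_1,\dots,u_m)\longmapsto(yu_1,u_2,\dots,u_m,F(u_1)).
\]
In (M0) the longer word gives the product of the shorter word's variety with the affine space $N_f$, and $D$ changes by $2\dim N_f$.

For (M1), order the factors of $N_g$ so that $E$ and the roots with $g(\beta)\geq f(\beta)$ come first. This writes $u\in N_g$ as $u'u''$ with $u'\in N_f$ and $u''\in N_{f'}$, compatibly with conjugation by $T$. Absorbing $u'$ and $u''$ into the neighbouring variables splits off a factor $N_g$. Applying $g\geq\min(f,f')$ at $\beta$ and at $-\beta$ shows that $\hat g(\beta)$ lies between $\hat f(\beta)$ and $\hat f'(\beta)$. So $\delta(f,g)+\delta(g,f')=\delta(f,f')$, and $D$ changes by $2\dim N_g$, as it should.

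\vspace{2mm} For (M2), let $g$ be the $i$-th letter. Choose the sign of $\beta$ so that $g(-\beta)=f(-\beta)-1$, and write $n=n_\beta$ and $j=g(-\beta)$. Thus $f(\beta)=n-1-j$. The closed subvariety where $u_i\in N_f$ is the product of the shorter word's variety with $(N_f\cap N_g)\times N_f$. This affine space has dimension $2\dim N_f-1$, which is half the change in $D$. It therefore suffices to show that the open complement $Y^\circ$ has $H_c^\bullet(Y^\circ)_\theta=0$.

Write $u\in N_g\setminus N_f$ as $u=u_{-\beta}(c)u'$, where $u'\in N_f$ is the product of the other factors. Then $c=\pi^jc_0$ for a unit $c_0$, which we may take to depend algebraically on $u$. For $z\in\cR$ put
\[
b=\pi^{f(\beta)}\sigma_zc_0^{-1},\qquad\lambda=1+bc=1+\pi^{n-1}\sigma_z.
\]
Then $L(t_z)=\beta^\vee(\lambda)$, and \eqref{eq:sl2} gives
\[
\beta^\vee(\lambda)u_{-\beta}(c)=u_\beta(b)\,u_{-\beta}(c)\,u_\beta(-b/\lambda)\,u_{-\beta}((1-\lambda)c).
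\]
Since $n\geq2$, every factor on the right except $u_{-\beta}(c)$ lies in $N_f$. Hence
\[
L(t_z)\,u=v(z,u)\,u\,v'(z,u),
\]
where $v$ and $v'$ are morphisms to $N_f$ which equal $1$ when $\sigma_z=0$.

Write $t=t_z$, and evaluate $v,v'$ at $(z,u_i^{F(t)})$. On $Y^\circ$ we have
\[
L(yt)=u_1^t\cdots u_{i-1}^t\,L(t)\,u_i^{F(t)}\cdots u_m^{F(t)}.
\]
So we may define
\[
h_z(y,u_1,\dots,u_m)=\bigl(yt,\ u_1^t,\dots,u_{i-1}^tv,\ u_i^{F(t)},\ v'u_{i+1}^{F(t)},\dots,u_m^{F(t)}\bigr).
\]
This is an algebraic family of automorphisms of $Y^\circ$, and $h_z$ is the action of $t_z$ when $F^d(z)=z$. Lemma~\ref{lem:homotopy} finishes the proof.
\end{proof}

We write $\equiv$ for the equivalence relation on words generated by (M0), (M1) and (M2). It is compatible with concatenation and with reversal of words, and $\bff\equiv\bff'$ implies $[\bff]=[\bff']$. The rest of the argument is combinatorial.

\begin{lemm}\label{lem:absorb}
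Let $g$ and $g'$ be polarised. Suppose that $f$ and $f'$ differ by an exchange, or by a truncation at a root $\beta$ with $g(-\beta),g'(-\beta)\leq n_\beta$. Then
\[
(g,f,f')\equiv(g,f')\qquad\text{and}\qquad(g,f,g')\equiv(g,f',g').
\]
\end{lemm}
\begin{proof}
For a truncation we have $f\geq\min(g,f')$, so the first relation is (M1). For an exchange, choose the sign of $\beta$ so that $f'(\beta)=f(\beta)+1$. If $g(\beta)\leq f(\beta)$, then again $f\geq\min(g,f')$. Otherwise $g(-\beta)\leq f'(-\beta)$, so $f'\geq\min(g,f)$. Then (M1) and (M2) give $(g,f,f')\equiv(g,f',f,f')\equiv(g,f')$.

The first relation and its reversal now give $(g,f',g')\equiv(g,f,f',g')\equiv(g,f,g')$.
\end{proof}

Note that a function $g$ of type $V$ satisfies $g(-\beta)\leq n_\beta$ for every $\beta\notin V$.

A \emph{gallery} is a sequence of positive systems in which each term is obtained from the previous one by changing the sign of one simple root. All terms of a minimal gallery from $\Psi$ to $\Psi'$ contain $\Psi\cap\Psi'$ and are contained in $\Psi\cup\Psi'$. Suppose that $V\subseteq\Psi\cap\Psi'$ is convex. Joining up all the positive systems containing $V$ by minimal galleries, we obtain a gallery from $\Psi$ to $\Psi'$ whose terms have intersection $V$.

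\begin{lemm}\label{lem:connect}
Let $V'\subseteq V$ be convex.
\begin{itemize}
\item[(1)] Any two functions of type $V$ are joined by a chain of exchanges.
\item[(2)] If $V'=V\setminus\{\alpha\}$ with $\alpha\in V$, there is a function $g$ of type $V$ with the following property. The function $g^\flat$ obtained from $g$ by changing the value at $-\alpha$ to $n_\alpha$ is polarised, and is joined by exchanges to the functions of type $V'$.
\item[(3)] Any function of type $V$ is joined to any function of type $V'$ by exchanges and by truncations at roots in $V\setminus V'$.
\end{itemize}
\end{lemm}
\begin{proof}
(1) A general line segment in the open convex set $\cA(V)$ crosses the hyperplanes $\varphi_x(\beta)\in\mathbb{Z}$ one at a time. Each crossing is an exchange.

(2) By Lemma~\ref{lem:nonempty} we may take a general $x\in\cA(V)\cap\cA(V')$. The functions $g=f_{V,x}$ and $g'=f_{V',x}$ agree outside $\{\pm\alpha\}$. For $0\leq j\leq g'(\alpha)$, let $g_j$ agree with them outside $\{\pm\alpha\}$ and have values $(j,n_\alpha-j)$ at $(\alpha,-\alpha)$. Each value of $g_j$ lies between the corresponding values of $g$ and $g'$. An inequality for a triple $\beta,\gamma,\beta+\gamma$ involves at most one of $\pm\alpha$, so it holds for $g_j$ because it holds for $g$ and $g'$. Thus the $g_j$ are polarised. They join $g^\flat$ to $g'$, and we conclude by (1).

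(3) Take a gallery with intersection $V'$ whose first term contains $V$. Intersecting $V$ with its terms in succession, we pass from $V$ to $V'$ through convex sets, removing at most one root at a time. Now apply (1) and (2).
\end{proof}

For a convex set $V\subseteq\Psi\cap\Psi'$, let
\[
W(\Psi,V,\Psi')=(f_\Psi,g,f_{\Psi'}),\qquad g\text{ of type }V.
\]
By Lemmas~\ref{lem:absorb} and~\ref{lem:connect}(1), this word is independent of $g$ up to $\equiv$.

\begin{prop}\label{prop:gallery}
Let $\Psi_0,\dots,\Psi_m$ be a gallery with intersection $V$. Then
\[
(f_{\Psi_0},\dots,f_{\Psi_m})\equiv W(\Psi_0,V,\Psi_m).
\]
\end{prop}
\begin{proof}
For $m=0$ this is (M0). Assume it for $m$, and let $\Psi'$ be obtained from $\Psi=\Psi_m$ by changing the sign of the simple root $\alpha$. Put $n=n_\alpha$. For $0\leq j\leq n$, let $p_j$ agree with $f_\Psi$ outside $\{\pm\alpha\}$ and have values $(j,n-j)$ at $(\alpha,-\alpha)$. These functions are polarised, since $\Psi\setminus\{\alpha\}$ is the set of roots of the unipotent radical of a parabolic subgroup with Levi roots $\pm\alpha$. Inserting $p_0,p_1,\dots$ in turn by (M1), we get
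\[
(f_{\Psi_0},\dots,f_\Psi,f_{\Psi'})\equiv(f_{\Psi_0},g,f_\Psi,p_0,\dots,p_n,f_{\Psi'})
\]
for any $g$ of type $V$. The chain from $f_\Psi$ to $f_{\Psi'}$ consists of a truncation at $\alpha$, then exchanges, then a truncation at $-\alpha$. Note that $-\alpha\notin V$.

If $\alpha\notin V$, then $V\cap\Psi'=V$. Lemma~\ref{lem:absorb} deletes $f_\Psi,p_0,\dots,p_n$ in turn, and we are done.

If $\alpha\in V$, then $V'=V\cap\Psi'=V\setminus\{\alpha\}$. Choose $g$ as in Lemma~\ref{lem:connect}(2). We have $f_\Psi\geq p_0$, $g^\flat\geq\min(g,p_0)$ and $g\geq g^\flat$. Three applications of (M1) give
\[
(f_{\Psi_0},g,f_\Psi,p_0)\equiv(f_{\Psi_0},g,p_0)\equiv(f_{\Psi_0},g,g^\flat,p_0)\equiv(f_{\Psi_0},g^\flat,p_0).
\]
By Lemma~\ref{lem:absorb} we may replace $g^\flat$ by a function of type $V'$. Since $-\alpha\notin V'$, the same lemma then deletes $p_0,\dots,p_n$.
\end{proof}

Concatenating galleries, we deduce that
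\begin{equation}\label{eq:compose}
W(\Psi,V,\Psi')\,W(\Psi',V',\Psi'')\equiv W(\Psi,V\cap V',\Psi'').
\end{equation}
The inner terms of a minimal gallery can be deleted by (M1), so we also have
\begin{equation}\label{eq:minimal}
W(\Psi,\Psi\cap\Psi',\Psi')\equiv(f_\Psi,f_{\Psi'}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Psi=F\Phi^+$, so that $Y(f_\Psi)=L^{-1}(E\cdot FU)$. Multiplication $S_{T,U}\times E\to Y(f_\Psi)$ is an $E^F$-torsor. By Lemma~\ref{lem:E},
\[
H_c^i(S_{T,U})_\theta\cong H_c^{i+2\dim E}(Y(f_\Psi))_\theta.
\]
Also $D(f_\Psi)=2\dim E+s$. On the other side, let $g_0$ be as in \eqref{eq:g0}. Then $\delta(g_0,Fg_0)=|\Lambda\setminus F\Lambda|$, so Proposition~\ref{prop:realise} says that $[g_0]$ is $\Ind_{K^F}^{G^F}\kappa$ placed in degree $0$. It therefore suffices to prove that $[f_\Psi]=[g_0]$.

By Lemma~\ref{lem:moves} and \eqref{eq:minimal},
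\[
[f_\Psi]=[f_\Psi,f_\Psi]=[f_\Psi,f_{F\Psi}]=[W(\Psi,\Psi\cap F\Psi,F\Psi)].
\]
For any convex $V'\subseteq\Psi\cap F\Psi$, use \eqref{eq:compose}, move the first three letters to the end, and use \eqref{eq:compose} again:
\begin{align*}
[W(\Psi,V',F\Psi)]&=[W(\Psi,V',\Psi)\,W(\Psi,V',F\Psi)]\\
&=[W(\Psi,V',F\Psi)\,W(F\Psi,FV',F\Psi)]\\
&=[W(\Psi,V'\cap FV',F\Psi)].
\end{align*}
Iterating, we obtain $[f_\Psi]=[W(\Psi,V_U,F\Psi)]$. Every root $\beta\in V_U\setminus V$ has $n_\beta=r$. So Lemmas~\ref{lem:connect}(3) and~\ref{lem:absorb} allow us to replace $V_U$ by $V$. Hence, by Lemma~\ref{lem:moves},
\[
[f_\Psi]=[f_\Psi,g_0,f_{F\Psi}]=[g_0,f_{F\Psi}]=[g_0,g_0,f_{F\Psi}]=[g_0,f_{F\Psi},Fg_0].
\]
Both $g_0$ and $Fg_0$ are of type $V$. By Lemma~\ref{lem:connect}(3), $f_{F\Psi}$ is joined to $g_0$ by exchanges and by truncations at roots outside $V$. Lemma~\ref{lem:absorb} now gives
\[
[g_0,f_{F\Psi},Fg_0]=[g_0,g_0,Fg_0]=[g_0,Fg_0]=[g_0,g_0]=[g_0].\qedhere
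\]
\end{proof}

\begin{coro}\label{coro:main}
Suppose that $r\geq(h-1)a$.
\begin{itemize}
\item[(1)] $(-1)^sR_{T,U}^\theta$ is a true representation, of dimension given by \eqref{eq:dim}.
\item[(2)] It depends on $U$ only through the set $\{\beta\in V_U\mid n_\beta<r\}$. In particular, it is independent of $U$ if $T$ is elliptic.
\item[(3)] If $r=2l$ and $\theta$ is regular, then $R_{T,U}^\theta\cong\Ind_{(TG^l)^F}^{G^F}\widetilde\theta$, where $\widetilde\theta$ is inflated along $TG^l\to TG^l/\prod_\beta U_\beta^l=T$.
\end{itemize}
\end{coro}
\begin{proof}
(1) Take $V=V_U$. We have $|K^F|=|T^F|\,q^{\sum_\beta(r-f(\beta))}$ and
\[
|G^F|/|T^F|=q^{(2r-1)|\Phi^+|}\,|G_1^F|_{p'}/|T_1^F|.
\]
For $\beta\in\Phi^+$, the sum $f(\beta)+f(-\beta)$ is $r$ if $\beta\in V$, is $n_\beta-1$ if $\beta\in\Sigma$, and is $n_\beta$ otherwise. Multiplying $[G^F:K^F]$ by $\dim\kappa=q^{|\Sigma|/2}$ gives the formula.

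(2) Take for $V$ the smallest convex set containing the given set. If $T$ is elliptic, then $V_U=\emptyset$.

(3) Take $V=\emptyset$ and $x=0$. Then $K=TG^l$, $\Sigma=\emptyset$, and $s$ is even.
\end{proof}

\begin{remark}\label{rem:density}
Suppose that no coroot is divisible by $p$ in $X_*(T)$, which holds if $p$ is odd. Let $1\leq b\leq r/2$. The group $\Nm\beta^\vee((1+\pi^{r-b}\cR)^{F^d})$ is an $\cO$-submodule of $(T^{r-b})^F$. By the linear independence of the maps $z\mapsto z^{q^i}$ on $\mathbb{F}_{q^d}$, it is not killed by $\pi^{b-1}$. So it has at least $q^b$ elements, and the proportion of characters of defect at least $b$ is at most $|\Phi|q^{-b}$. Thus, for a fixed $q$ and a fixed root datum, the proportion of $\theta$ covered by Theorem~\ref{thm:main} tends to $1$ exponentially fast in $r$.
\end{remark}

\section{Finite Lie algebras and the optimality of the bound}

We identify $G^{r-1}$ with the Lie algebra $\mathfrak{g}$ of $G_1$. Let $\mathfrak{k}\subseteq\mathfrak{g}$ be the sum of $\mathrm{Lie}(T_1)$ and the root spaces $\mathfrak{g}_\beta$ with $\beta\notin-V_U$. Write $\Delta$ for the right hand side of \eqref{eq:dim}. Both $\mathfrak{k}$ and $\Delta$ are defined whether or not \eqref{H} holds.

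\begin{coro}\label{coro:lie}
Suppose that $r\geq(h-1)a$ and that $\theta$ is trivial on $(T^{r-1})^F$. Let $\chi$ be an irreducible character of $\mathfrak{g}^F$, with $G^F$-orbit $O_\chi$. Then the multiplicity of $\chi$ in $(-1)^sR_{T,U}^\theta$ is
\begin{equation}\label{eq:mult}
\frac{\Delta}{q^{|V_U|}}\cdot\frac{\#\{\chi'\in O_\chi\mid\chi'\text{ is trivial on }\mathfrak{k}^F\}}{|O_\chi|}.
\end{equation}
\end{coro}
\begin{proof}
Take $V=V_U$. For $\beta\in V^\circ$ we have $f^+(\beta)\leq n_\beta\leq r-1$. So $K\cap\mathfrak{g}=\mathfrak{k}$, and $\mathfrak{k}^F$ acts trivially on $\kappa$. By Mackey's formula, the restriction of $\Ind_{K^F}^{G^F}\kappa$ to $\mathfrak{g}^F$ is a sum of conjugates of $\Ind_{\mathfrak{k}^F}^{\mathfrak{g}^F}1$. This restriction is $G^F$-invariant of dimension $\Delta$, and $[\mathfrak{g}^F:\mathfrak{k}^F]=q^{|V_U|}$.
\end{proof}

We show that this consequence of the main theorem fails as soon as $r<(h-1)a$. Let $n\geq4$ and $Q=q^2\geq n$, and let $\cO'/\cO$ be the unramified quadratic extension. Let $\mathbb{G}$ be the Weil restriction of $\GL_n$ from $\cO'_r$ to $\cO_r$, and let $T$ be the diagonal torus. Then $G^F=\GL_n(\cO'_r)$ and $h=n$. The root system consists of two copies of $A_{n-1}$, interchanged by $F$.

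Define $\Phi^+$ by the order $1,2,\dots,n$ on the first copy and by the order $n,1,\dots,n-1$ on the second. Then $V_U$ consists of the roots $\varepsilon_i-\varepsilon_j$ with $i<j<n$, in both copies.

Given $a\geq1$ and $r\geq a+2$, choose characters $\theta_1,\dots,\theta_n$ of $(\cO'_r)^\times$ which are trivial on $1+\pi^{r-a}\cO'_r$ and pairwise distinct on $1+\pi^{r-a-1}\cO'_r$. This is possible because $Q\geq n$. The character $\theta=\theta_1\otimes\dots\otimes\theta_n$ has $n_\beta=r-a$ for all $\beta$, and is trivial on $(T^{r-1})^F$.

\begin{thm}\label{thm:sharp}
In this example, suppose that $r<(n-1)a$. Then no virtual representation of $G^F$ has the multiplicities \eqref{eq:mult}. In particular, the conclusion of Corollary~\ref{coro:lie} is false for $R_{T,U}^\theta$, so the hypothesis $r\geq(h-1)a$ in Theorem~\ref{thm:main} cannot be weakened to $r\geq(h-1)a-1$.
\end{thm}
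\begin{proof}
The characters of $\mathfrak{g}^F=M_n(\mathbb{F}_Q)$ are $\chi_e=\psi(\Tr(e\,\cdot))$, where $e\in M_n(\mathbb{F}_Q)$ and $\psi$ is a fixed non-trivial character of $\mathbb{F}_Q$. The character $\chi_e$ is trivial on $\mathfrak{k}^F$ if and only if $e$ is strictly upper triangular with last column zero. There are $q^{|V_U|}$ such matrices.

Take $e$ nilpotent of Jordan type $(n-1,1)$, and put $m=n(n-1)/2$. Among the matrices just described, the conjugates of $e$ form the proportion $(1-Q^{-1})^{n-2}$. The centraliser of $e$ in $\GL_n(\mathbb{F}_Q)$ has order $(Q-1)^2Q^n$. So the $p$-part of $|O_{\chi_e}|$ is $Q^{m-n}$, and $[M_n(\mathbb{F}_Q),e]$ has dimension $2(m-1)$. The $p$-part of $\Delta$ is $Q^{(r-1)m-(n-1)a}$. Hence the $p$-part of the non-zero rational number \eqref{eq:mult} is
\[
Q^{(r-2)m+2-(n-1)a}=Q^{(r-2)(m-1)}\cdot Q^{\,r-(n-1)a}<Q^{(r-2)(m-1)}.
\]

It now suffices to show that the multiplicity of $\chi_e$ in any representation of $G^F$ is divisible by $Q^{(r-2)(m-1)}$. The subgroup $\mathfrak{g}^F$ is central in the $p$-group $P=1+\pi M_n(\cO'_r)$. Let $\rho$ be an irreducible representation of $P$ on which $\mathfrak{g}^F$ acts by $\chi_e$. Since $\dim\rho$ is a power of $p$, we need only prove that $\dim\rho\geq Q^{(r-2)(m-1)}$.

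Put $l=\lfloor r/2\rfloor$. The trace form identifies the characters of the abelian normal subgroup $1+\pi^{r-l}M_n(\cO'_r)$ with matrices $\xi\in M_n(\cO'_l)$, compatibly with conjugation. Those occurring in $\rho$ are lifts of $e$. For $1\leq i\leq l-1$, conjugation by $1+\pi^iB$ changes $\xi$ by $\pi^i[B,e]$ modulo $\pi^{i+1}$. So at least $Q^{2(l-1)(m-1)}$ different $\xi$ occur in $\rho$. This settles the case $r=2l$.

If $r=2l+1$, the group $1+\pi^lM_n(\cO'_r)$ preserves each $\xi$-eigenspace. There the commutator of $1+\pi^lB$ and $1+\pi^lB'$ acts by the scalar $\psi(\Tr(e[B,B']))$. The radical of this pairing on $M_n(\mathbb{F}_Q)$ has index $Q^{2(m-1)}$. So each non-zero eigenspace has dimension at least $Q^{m-1}$, and $\dim\rho\geq Q^{(2l-1)(m-1)}$, as required.
\end{proof}

\begin{thebibliography}{CMO16}

\bibitem[BT72]{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local, I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

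\bibitem[Cha24]{Chan} C.~Chan, \emph{The scalar product formula for parahoric Deligne--Lusztig induction}, arXiv:2405.00671.

\bibitem[CS17]{CS17} Z.~Chen and A.~Stasinski, \emph{The algebraisation of higher Deligne--Lusztig representations}, Selecta Math. \textbf{23} (2017); arXiv:1604.01615.

\bibitem[CS23]{CS23} Z.~Chen and A.~Stasinski, \emph{The algebraisation of higher level Deligne--Lusztig representations II: odd levels}, arXiv:2311.05354.

\bibitem[CMO16]{CMO} T.~Crisp, E.~Meir and U.~Onn, \emph{A variant of Harish-Chandra functors}, arXiv:1607.04486.

\bibitem[Dat09]{Dat} J.-F.~Dat, \emph{Finitude pour les repr\'esentations lisses de groupes $p$-adiques}, J. Inst. Math. Jussieu \textbf{8} (2009), 261--333.

\bibitem[DL76]{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem[G\'er75]{Ger75} P.~G\'erardin, \emph{Construction de s\'eries discr\`etes $p$-adiques}, Lecture Notes in Math. 462, Springer, 1975.

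\bibitem[G\'er77]{Ger77} P.~G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra \textbf{46} (1977), 54--101.

\bibitem[GRS11]{GRS} D.~Ginzburg, S.~Rallis and D.~Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.

\bibitem[HL94]{HL} R.~B.~Howlett and G.~I.~Lehrer, \emph{On Harish-Chandra induction and restriction for modules of Levi subgroups}, J. Algebra \textbf{165} (1994), 172--183.

\bibitem[IN25]{IN} A.~B.~Ivanov and S.~Nie, \emph{Convex elements and cohomology of deep level Deligne--Lusztig varieties}, arXiv:2503.13412.

\bibitem[Kac90]{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[LR16]{LR} J.~B.~Lewis and V.~Reiner, \emph{Circuits and Hurwitz action in finite root systems}, arXiv:1603.05969.

\bibitem[LN25]{LN} B.~Liu and S.~Nie, \emph{An explicit decomposition of higher Deligne--Lusztig representations}, arXiv:2506.12918.

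\bibitem[LNY26]{LNY} B.~Liu, S.~Nie and Z.~Yu, \emph{Deep level Deligne--Lusztig representations of convex type}, arXiv:2611.39676.

\bibitem[Lus04]{Lus04} G.~Lusztig, \emph{Representations of reductive groups over finite rings}, Represent. Theory \textbf{8} (2004), 1--14.

\bibitem[Nie24]{Nie} S.~Nie, \emph{Decomposition of higher Deligne--Lusztig representations}, arXiv:2406.06430.

\bibitem[Roc98]{Roche} A.~Roche, \emph{Types and Hecke algebras for principal series representations of split reductive $p$-adic groups}, Ann. Sci. \'Ecole Norm. Sup. \textbf{31} (1998), 361--413.

\bibitem[Sta09]{Sta09} A.~Stasinski, \emph{Unramified representations of reductive groups over finite rings}, Represent. Theory \textbf{13} (2009), 636--656.

\bibitem[Tak26]{Tak} Y.~Takaya, \emph{Characteristic-free approaches around Yu's construction}, arXiv:2605.03638.

\end{thebibliography}

\end{document}
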